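\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{definition*}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Car}{\mathcal C}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\title{Legendre polynomials and $p$-regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We find all primes $p$ and non-zero rational numbers $r$ for which the $p$-adic valuations of the values $P_n(r)$ of the Legendre polynomials form a $p$-regular sequence. Shallit conjectured a recursion which gives regularity for $p=r=3$. It was proved by Shen, and Alekseyev, Amdeberhan, Shallit and Vukusic computed the valuations whenever $p$ divides the numerator of $r$. We show that for odd $p$ the only other regular sequence of this kind is the zero sequence.

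Our argument also applies to central trinomial coefficients, Motzkin numbers and Schr\"oder numbers. It rests on an exact matrix version of the Lucas congruence for these sequences.

\section{Introduction}\label{sec:intro}

Let $p$ be a prime and let $\nu=\nu_p$ be the $p$-adic valuation.

\begin{definition*}
The \emph{$p$-kernel} of a sequence $(s(n))_{n\ge0}$ is the set of all sequences $(s(p^en+i))_{n\ge0}$ with $e\ge0$ and $0\le i<p^e$. A sequence is \emph{$p$-automatic} if its $p$-kernel is finite. A sequence of integers is \emph{$p$-regular} if its $p$-kernel spans a finite-dimensional vector space over $\Q$.
\end{definition*}

Regular sequences were introduced by Allouche and Shallit~\cite{AS92}. They are closed under sums, termwise products, shifts, interleaving and restriction to arithmetic progressions. The sequences $n$, $\nu(n+1)$ and $\nu(n!)$ are $p$-regular. The $p$-kernel of a $p$-regular sequence lies in a finitely generated abelian group, so the reduction of such a sequence modulo any $q\ge 2$ is $p$-automatic.

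To say that the valuations of a sequence of numbers are $p$-regular is to say that finitely many linear recursions compute them from the base $p$ digits of the index. Legendre's formula for factorials and Kummer's formula for central binomial coefficients are the classical examples. We consider the values of the Legendre polynomials, which are defined by
\[
\sum_{n\ge0}P_n(r)\,t^n=(1-2rt+t^2)^{-1/2}.
\]
The numbers $P_n(3)$ are the central Delannoy numbers. Shallit conjectured a recursion for $\nu_3(P_n(3))$, see~\cite[p.~453]{AS03}, and Shen~\cite{Sh} proved it. Alekseyev, Amdeberhan, Shallit and Vukusic~\cite[Theorem~3]{AASV} then showed that for every prime $p$ and every non-zero rational $r$ with $\nu(r)>0$ one has
\begin{equation}\label{aasv}
\nu(P_n(r))=\nu\Bigl(2^{-n}\binom{n}{\lfloor n/2\rfloor}\Bigr)+(n \bmod 2)\,\nu\bigl(r(n+1)\bigr).
\end{equation}
This sequence is $p$-regular. Our first result decides all the remaining cases.

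\begin{theorem}\label{main}
Let $p$ be a prime and $r$ a non-zero rational number. Then $P_n(r)\ne0$ for all $n$, and the sequence $(\nu_p(P_n(r)))_{n\ge0}$ is $p$-regular if and only if one of the following holds:
\begin{itemize}
\item[(i)] $p=2$;
\item[(ii)] $\nu_p(r)>0$;
\item[(iii)] $P_1(r),\ldots,P_{p-1}(r)$ are $p$-adic units.
\end{itemize}
In case (iii) the sequence is identically zero.
\end{theorem}

For example, the central Delannoy numbers begin with $1,3,13,63,321,1683$. Their $p$-adic valuations are $p$-regular for $p=2,3,5$, and they are not $p$-regular for $p=7,11,13,17$.

\begin{corollary*}
The only non-zero rational numbers $r$ such that $(\nu_p(P_n(r)))_{n\ge0}$ is $p$-regular for every prime $p$ are $r=\pm1$.
\end{corollary*}

The main case of Theorem~\ref{main} is the one where $p$ is odd and $r$ is a $p$-adic unit. We treat it in greater generality. For $b,c\in\Z_p$ put
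\[
f(x)=x+b+\frac cx,\qquad d=b^2-4c,\qquad T_n=\CT(f^n),
\]
where $\CT$ denotes the constant term. The $T_n$ are the generalized central trinomial coefficients, and
\begin{equation}\label{gf}
\sum_{n\ge0}T_n\,t^n=(1-2bt+dt^2)^{-1/2}.
\end{equation}
In particular $T_n=P_n(r)$ when $b=r$ and $c=(r^2-1)/4$.

\begin{theorem}\label{trinomial}
Let $p$ be odd and let $b$, $c$ and $d$ be $p$-adic units. Suppose that $p$ divides $T_n$ for some $n$.
\begin{itemize}
\item[(i)] The points $(T_n:T_{n-1})$, $n\ge1$, are dense in $\PP^1(\Q_p)$.
\item[(ii)] Let $y_n=\alpha T_n+\beta T_{n-1}$, where $\alpha,\beta\in\Q_p$ are not both zero, and let $q\ge2$. No $p$-automatic sequence with values in $\Z/q\Z$ agrees with $\nu(y_n)\bmod q$ at all $n\ge1$ for which $y_n\neq0$.
\end{itemize}
\end{theorem}

In Section~\ref{sec:digit} we show that appending a digit to the base $p$ expansion of $n$ multiplies a vector built from $T_n$ and $T_{n-1}$ by a matrix whose determinant has valuation~$1$. If $z$ is a digit with $p\mid T_z$, then appending $z$ and one more digit acts as an isometry of the $p$-adic projective line. The second digit is arbitrary, which gives enough isometries to move any residue disc to any other. In Section~\ref{sec:automata} we combine them with a contraction and prove Theorem~\ref{trinomial}. Section~\ref{sec:legendre} deals with primes in the denominator of $r$ and finishes the proof of Theorem~\ref{main}. The corollary and some examples are in Section~\ref{sec:examples}.

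\bigskip

{\bf Earlier work.} The closest results are those of~\cite{Sh,AASV} quoted above, which do not cover $\nu(r)\le0$. It is reported in~\cite{AASV} that Shallit's computer search for similar recursions for other combinatorial sums was largely unsuccessful. Within the Legendre family, Theorem~\ref{main} shows that at odd primes there are no further non-trivial ones. Regularity of valuations has been characterized for polynomial sequences by Bell~\cite{Be} and for $p$-adic analytic functions by Shu and Yao~\cite{SY}, where the obstruction is an irrational zero in $\Z_p$. For Fibonacci and Lucas sequences see~\cite{MR,MS}. For each fixed $N$ the sequence $T_n\bmod p^N$ is $p$-automatic (see~\cite{RY}), so Theorem~\ref{trinomial} necessarily involves all powers of $p$.

The Lucas congruence for Legendre polynomials is due to Schur; see~\cite{No} for trinomial coefficients. Refinements modulo $p^2$ which are linear in the index go back to Gessel's work on Ap\'ery numbers~\cite{Ge}. In Section~\ref{sec:digit} we expand powers of $f(x)^p=f(x^p)+pG(x)$ and apply the Cartier operator, as is done by Mellit and Vlasenko~\cite{MV} and by Beukers and Vlasenko~\cite{BV}. The resulting matrices are Frobenius matrices in the sense of Dwork, and their $p$-adic continuity in the exponent is an instance of the Boyarsky principle~\cite{Dw}. We construct them directly. What is new here is the study of the semigroup that they generate.

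\section{Appending a digit to the index}\label{sec:digit}

In this section and the next one $p$ is odd. Let $F(t)$ be the series~\eqref{gf}. We have
\[
F(t)=(1-2bt+dt^2)^{\frac{p-1}2}F(t)^p\equiv(1-2bt+dt^2)^{\frac{p-1}2}F(t^p)\pmod p .
\]
The polynomial factor has degree at most $p-1$. Therefore, for all $b,c\in\Z_p$,
\begin{equation}\label{lucas}
T_{pk+j}\equiv T_jT_k \quad(0\le j<p),\qquad T_{p-1}\equiv d^{\frac{p-1}2}\pmod p .
\end{equation}

From here to the end of Section~\ref{sec:automata} we assume that $b,c,d\in\Z_p^\times$. Differentiating~\eqref{gf} gives $(n+1)T_{n+1}=(2n+1)bT_n-ndT_{n-1}$. Put
\[
S_n=n(bT_n-dT_{n-1}),\qquad u_n=\begin{pmatrix}T_n\\S_n\end{pmatrix},\qquad u_0=\begin{pmatrix}1\\0\end{pmatrix}.
\]
Then the recurrence takes the form
\begin{equation}\label{transfer}
u_n=M(n)\,u_{n-1},\qquad M(n)=\begin{pmatrix}b&1/n\\4cn&b\end{pmatrix},\qquad \det M(n)=d .
\end{equation}
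In particular $u_n\ne0$ for all $n$.

\begin{proposition}\label{frob}
There are maps $\Phi_j:\Z_p\to\Mat_2(\Z_p)$, $0\le j<p$, such that
\[
u_{pk+j}=\Phi_j(k)\,u_k\qquad\text{for all integers }k\ge0,
\]
and such that for all $k,k'\in\Z_p$ and $N\ge1$ the following holds.
\begin{itemize}
\item[(i)] $\Phi_j(k)=M(pk+j)\,\Phi_{j-1}(k)$ for $1\le j<p$.
\item[(ii)] If $k\equiv k'\pmod{p^N}$, then $\Phi_j(k)\equiv\Phi_j(k')\pmod{p^N}$.
\item[(iii)] Modulo $p^2$, the first column of $\Phi_j(k)$ is $u_j+pk\,v_j$ and the second column is $p\,w_j$, where $v_j,w_j\in\Z_p^2$ do not depend on $k$.
\item[(iv)] $\nu(\det\Phi_j(k))=1$.
\end{itemize}
\end{proposition}

We shall need to express certain constant terms through $u_k$ without introducing denominators.

\begin{lemma}\label{reduction}
For every $i\ge0$ there is a $\Z_p$-linear map $\rho_i$, from the Laurent polynomials $Q\in\Z_p[x^{\pm1}]$ with exponents in $[-i,i]$ to rows in $\Z_p[X]^2$, such that
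\begin{equation}\label{red}
k(k-1)\cdots(k-i+1)\,\CT(Qf^{k-i})=\rho_i(Q)(k)\,u_k
\end{equation}
for all integers $k\ge0$. The left-hand side is read as $0$ when $k<i$. One can take
\begin{equation}\label{rho1}
\rho_0(1)=(1,0),\qquad \rho_1(1)=\frac1d\,(bX,-1),\qquad \rho_1(f)=(X,0),\qquad \rho_1\Bigl(x-\frac cx\Bigr)=(0,0).
\end{equation}
\end{lemma}

\begin{proof}
The case $i=0$ is trivial. For $i=1$ the polynomials $1$, $f$, $x-c/x$ form a basis over $\Z_p$. The values in~\eqref{rho1} follow from the definition of $S_k$ and from the invariance of $f$ under $x\mapsto c/x$.

For $i\ge2$ take indeterminates $A,B,C$ and put $\tau=\CT\bigl((Ax+B+C/x)^k\bigr)$. This is a linear combination of the monomials $(AC)^mB^{k-2m}$, so
\[
A\,\partial_A\tau=C\,\partial_C\tau=\tfrac12(k-B\partial_B)\,\tau .
\]
Also $\partial_A\partial_C\tau=\partial_B^2\tau$. Hence $4AC\,\partial_B^2\tau=(k-B\partial_B)^2\tau$, that is,
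\[
(4AC-B^2)\,\partial_B^2\tau=k^2\tau-(2k-1)B\,\partial_B\tau .
\]
These identities express the first derivatives of $\tau$ and of $\partial_B\tau$ as linear combinations of $\tau$ and $\partial_B\tau$. The coefficients are values at $k$ of fixed polynomials over the ring
\[
\Z\bigl[A,B,C,\;1/\bigl(2AC(B^2-4AC)\bigr)\bigr].
\]
This ring is closed under differentiation, so by induction the same holds for all partial derivatives of $\tau$. Now specialize $(A,B,C)$ to $(1,b,c)$. The ring maps to $\Z_p$, while $\tau$ and $\partial_B\tau$ become $T_k$ and $kT_{k-1}=(bkT_k-S_k)/d$. For $0\le m\le i$ the derivatives $\partial_A^m\partial_B^{i-m}\tau$ and $\partial_C^m\partial_B^{i-m}\tau$ become the left-hand side of~\eqref{red} for $Q=x^m$ and $Q=x^{-m}$ respectively. This defines $\rho_i$ on a basis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{frob}]
Write $f(x)^p=f(x^p)+pG(x)$, where $G\in\Z_p[x^{\pm1}]$ has exponents in $[-p,p]$. Let $\Car$ be the operator $\sum a_mx^m\mapsto\sum a_{pm}x^m$. It preserves constant terms and satisfies $\Car\bigl(Q(x)f(x^p)\bigr)=\Car(Q)\,f$. For $j=0,1$ the binomial theorem gives
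\[
T_{pk+j}=\sum_{i=0}^k\binom ki p^i\,\CT\bigl(\Car(f^jG^i)\,f^{k-i}\bigr).
\]
The exponents of $\Car(f^jG^i)$ lie in $[-i,i]$. By Lemma~\ref{reduction} we get $T_{pk+j}=\phi_j(k)\,u_k$, where
\[
\phi_j(k)=\sum_{i\ge0}\frac{p^i}{i!}\,\rho_i\bigl(\Car(f^jG^i)\bigr)(k).
\]
Since $p$ is odd, $p^i/i!$ tends to $0$ and is divisible by $p^2$ for $i\ge2$. So the entries of $\phi_j$ are uniform limits on $\Z_p$ of polynomials over $\Z_p$, and
\begin{equation}\label{phi}
\phi_j(k)\equiv(T_j,0)+p\,\rho_1\bigl(\Car(f^jG)\bigr)(k)\pmod{p^2}.
\end{equation}

By~\eqref{transfer} we have $S_{pk}=(pk+1)(T_{pk+1}-bT_{pk})$. Define $\Phi_0(k)$ to be the matrix with rows $\phi_0(k)$ and $(pk+1)(\phi_1(k)-b\phi_0(k))$, and define $\Phi_1,\ldots,\Phi_{p-1}$ by~(i). Then $u_{pk+j}=\Phi_j(k)u_k$. For $1\le j<p$ the number $pk+j$ is a unit, so $M(pk+j)\in\GL_2(\Z_p)$ and (ii) follows.

Let us compute $\Phi_0$ modulo $p^2$. We have
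\[
\Car(f^p)=x+T_p+\frac{c^p}x,\qquad \Car(f^{p+1})=(p+1)\,b\,\Bigl(x+\frac{c^p}x\Bigr)+T_{p+1}.
\]
Moreover $T_{p+1}-bT_p=p\,(bT_p-dT_{p-1})/(p+1)$. Put $\varepsilon=d^{(p-1)/2}$. Using~\eqref{lucas} we obtain
\[
\Car(fG)-b\,\Car(G)=\frac1p\bigl(\Car(f^{p+1})-b\,\Car(f^p)\bigr)\equiv bf-\varepsilon d\pmod p .
\]
By~\eqref{rho1}, the first entry of any $\rho_1(Q)$ is a constant multiple of $X$ and the second entry is constant. So~\eqref{phi} yields
\[
\Phi_0(k)\equiv\begin{pmatrix}1+p\lambda k&p\lambda'\\ p(1-\varepsilon)bk&p\varepsilon\end{pmatrix}\pmod{p^2}
\]
with constants $\lambda,\lambda'\in\Z_p$. As $\varepsilon$ is a unit, (iii) and (iv) hold for $j=0$. They follow for all $j$ by induction, because $\det M(pk+j)=d$ and $M(pk+j)\equiv M(j)+pk\,M'(j)\pmod{p^2}$, where $M'$ is the derivative of $M$.
\end{proof}

\section{Words acting on the projective line}\label{sec:automata}

We keep the assumptions of Theorem~\ref{trinomial}. By~\eqref{lucas} there is a digit $z$ with $p\mid T_z$, and $z\ne0$ because $T_0=1$. We fix such a digit.

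By parts (iii) and (iv) of Proposition~\ref{frob} we can write
\begin{equation}\label{factor}
\Phi_j(k)=A_j(k)\diag(1,p),\qquad \Phi_z(k)=\diag(p,1)\,B(k)
\end{equation}
with $A_j(k),B(k)\in\GL_2(\Z_p)$. The reduction $\bar A_j$ of $A_j(k)$ modulo $p$ does not depend on $k$, and part~(i) gives
\begin{equation}\label{Aj}
\bar A_j=M(j)\,\bar A_{j-1}\quad\text{in }\GL_2(\F_p),\qquad 1\le j<p .
\end{equation}
Let $v$ and $w$ be the first coordinates of $v_z$ and $w_z$. Then
\[
B(k)\equiv\begin{pmatrix}T_z/p+kv&w\\S_z&0\end{pmatrix}\pmod p .
\]
This matrix is invertible, so $w$ is a unit. With $\kappa=v/w$ we obtain
\begin{equation}\label{BU}
B(k)\equiv B(0)\,U(k)\pmod p,\qquad U(k)=\begin{pmatrix}1&0\\\kappa k&1\end{pmatrix}.
\end{equation}
The two diagonal matrices in~\eqref{factor} multiply to the scalar $p$. Hence for every digit $j$
\begin{equation}\label{pair}
u_{p^2k+pz+j}=p\,E_j(k)\,u_k,\qquad E_j(k)=A_j(pk+z)\,B(k)\in\GL_2(\Z_p).
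\end{equation}

For a word $W$ in the digits $0,\ldots,p-1$, let $k\cdot W$ be the integer obtained by writing $W$ after the base $p$ expansion of $k$. Thus $k\cdot j=pk+j$ for a single digit $j$. Fix $N\ge1$, and let $K$ be the set of positive integers whose last $N+1$ digits all equal $z$. Let $\Sigma$ be the set of matrices $Y\in\Mat_2(\Z/p^N\Z)$ for which there are a word $W$ and an integer $e$ such that for every $k\in K$
\begin{equation}\label{Sigma}
k\cdot W\in K,\qquad u_{k\cdot W}=p^e\,Y(k)\,u_k
\end{equation}
with some $Y(k)\in\Mat_2(\Z_p)$ reducing to $Y$. Concatenation of words shows that $\Sigma$ is closed under multiplication.

\begin{proposition}\label{generators}
The semigroup $\Sigma$ contains
\begin{itemize}
\item[(i)] a matrix $g\diag(1,p)$ with $g\in\GL_2(\Z/p^N\Z)$;
\item[(ii)] a subgroup $\Gamma$ of $\GL_2(\Z/p^N\Z)$ which acts transitively on $\PP^1(\F_p)$.
\end{itemize}
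\end{proposition}

\begin{proof}
By Proposition~\ref{frob}(ii), the matrices $A_j(k)$, $B(k)$ and $E_j(k)$ modulo $p^N$ depend only on $k$ modulo $p^{N+1}$. For any word $W$, the class of $k\cdot W$ modulo $p^{N+1}$ is the same for all $k\in K$. Let $\Omega$ be the word consisting of $2N$ digits $z$. For every integer $m\ge0$ we have $m\cdot\Omega\in K$, and applying~\eqref{pair} $N$ times gives
\begin{equation}\label{Omega}
u_{m\cdot\Omega}=p^N E_z(m_N)\cdots E_z(m_1)\,u_m,\qquad m_1=m,\quad m_{i+1}=m_i\cdot zz .
\end{equation}

(i) Take $m=pk$ in~\eqref{Omega} and use $u_{pk}=A_0(k)\diag(1,p)\,u_k$. We see that the word $0\,\Omega$ gives a matrix of the required form.

(ii) Take $m=p^2k+pz+j$ in~\eqref{Omega}. By~\eqref{pair} the word $z\,j\,\Omega$ gives an invertible matrix $\gamma_j\in\Sigma$. The semigroup $\Gamma$ generated by $\gamma_0,\ldots,\gamma_{p-1}$ lies in a finite group and is therefore a group. Modulo $p$ we have $k\equiv z$, $m_1\equiv j$ and $m_i\equiv z$ for $i\ge2$. Hence~\eqref{BU} gives
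\[
\gamma_j\equiv C\,U(j)\,\bar A_j\,B(z)\pmod p
\]
with a matrix $C\in\GL_2(\F_p)$ independent of $j$. By~\eqref{Aj} we get $\gamma_j\gamma_{j-1}^{-1}\equiv CH_jC^{-1}$ for $1\le j<p$, where
\[
H_j=U(j)\,M(j)\,U(j-1)^{-1}=\begin{pmatrix}b-\kappa+\kappa/j&1/j\\(4c-\kappa^2)j+\kappa(b+\kappa)&b+\kappa\end{pmatrix}.
\]
It remains to show that the group generated by the $H_j$, $j\in\F_p^\times$, is transitive on $\PP^1(\F_p)$. We compute in $\F_p$ and denote by $O$ the orbit of $(0:1)$.

Suppose that $b+\kappa\ne0$. Then $H_j$ sends $(0:1)$ to $(1:(b+\kappa)j)$, so $O$ contains every point except possibly $(1:0)$. If $(1:0)\notin O$, then this point is fixed by all $H_j$. This means that $\kappa(b+\kappa)=0$ and $4c=\kappa^2$. Then $\kappa=0$ and $c=0$, contrary to our assumption.

Suppose that $\kappa=-b$. Then $H_j^{-1}$ sends $(0:1)$ to $(1:b-2bj)$. As $b\ne0$, the orbit $O$ contains every point except possibly $(1:b)$. This point is not fixed by all $H_j$, because its image $(2b:-dj)$ depends on $j$. So it lies in $O$ as well.
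\end{proof}

A row or a column over $\Z_p$ or $\Z/p^N\Z$ is called \emph{primitive} if one of its entries is a unit.

\begin{lemma}\label{reach}
For any primitive columns $\xi,\xi'$ over $\Z/p^N\Z$ there is $Y\in\Sigma$ such that $Y\xi$ is a unit multiple of $\xi'$. For any primitive rows $\eta,\eta'$ there is $Y\in\Sigma$ such that $\eta Y$ is a unit multiple of $\eta'$.
\end{lemma}

\begin{proof}
We use only that the semigroup $\Sigma$ contains a group $\Gamma$ as in Proposition~\ref{generators} and a matrix $D=g\diag(1,p)\,g'$ with invertible $g,g'$. The transposed semigroup has the same two properties: a group which is transitive on the lines in $\F_p^2$ is also transitive on their annihilators. So it is enough to treat columns.

We show by induction on $t\le N$ that the claim holds modulo $p^t$ for all $\xi,\xi'$. For $t=1$ it follows from the transitivity of $\Gamma$. Assume it for some $t<N$. Choose $\gamma\in\Gamma$ such that $g^{-1}\gamma^{-1}\xi'$ is a unit multiple of $(1,py)^{\mathsf T}$ for some $y$. By the induction hypothesis there is $Y\in\Sigma$ such that $g'Y\xi$ is a unit multiple of $(1,y')^{\mathsf T}$ with $y'\equiv y\pmod{p^t}$. Then $\gamma DY\xi$ is a unit multiple of $\gamma g\,(1,py')^{\mathsf T}$, and hence of $\xi'$ modulo $p^{t+1}$.
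\end{proof}

\begin{proof}[Proof of Theorem~\ref{trinomial}]
Write $u_k=p^{\mu(k)}\xi_k$ with a primitive column $\xi_k\in\Z_p^2$. Apply Lemma~\ref{reach} to $\xi=\xi_{k_0}$ for one $k_0\in K$ and use~\eqref{Sigma}. We find that
\begin{equation}\label{onto}
\text{every primitive column modulo $p^N$ is a unit multiple of $\xi_k$ for some $k\in K$.}
\end{equation}
For $n\ge1$ we have
\[
\begin{pmatrix}T_n\\T_{n-1}\end{pmatrix}=V(n)\,u_n,\qquad V(n)=\begin{pmatrix}1&0\\b/d&-1/(dn)\end{pmatrix}.
\]
The elements of $K$ are units and are congruent to each other modulo $p^N$. So for $n\in K$ the matrix $V(n)$ lies in $\GL_2(\Z_p)$, and its reduction $V$ modulo $p^N$ does not depend on $n$.

(i) By~\eqref{onto} the points $(T_n:T_{n-1})$ with $n\in K$ fill $\PP^1(\Z/p^N\Z)$. As $N$ is arbitrary, this proves density.

(ii) Rescaling $(\alpha,\beta)$ shifts $\nu(y_n)$ by a constant, so we may assume that this row is primitive. Suppose that a $p$-automatic sequence $s$ agrees with $\nu(y_n)\bmod q$ whenever $y_n\ne0$. Let $R$ be the number of elements of its $p$-kernel, and choose $N$ with $p^{N-2}\ge R$.

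By Lemma~\ref{reach}, for each $l=0,\ldots,R$ there is $Y_l\in\Sigma$ such that $(\alpha,\beta)VY_l$ is a unit multiple of the row $(l,1)$. Let $W_l$ and $e_l$ be a word and an integer which correspond to $Y_l$ in~\eqref{Sigma}. For $k\in K$ we then have
\begin{equation}\label{val}
\nu(y_{k\cdot W_l})=e_l+\mu(k)+\nu\bigl((l,1)\,\xi_k\bigr)\qquad\text{whenever }\ \nu\bigl((l,1)\,\xi_k\bigr)<N .
\end{equation}
The $R+1$ sequences $k\mapsto s(k\cdot W_l)$ belong to the $p$-kernel of $s$. Hence two of them coincide, say those with indices $l\ne l'$. By~\eqref{val},
\begin{equation}\label{const}
\nu\bigl((l,1)\,\xi_k\bigr)-\nu\bigl((l',1)\,\xi_k\bigr)\equiv e_{l'}-e_l\pmod q
\end{equation}
for all $k\in K$ for which both valuations are less than $N$.

Put $t=\nu(l-l')$, so that $t+1<N$. By~\eqref{onto} we can choose $k\in K$ with $\xi_k$ a unit multiple of $(0,1)^{\mathsf T}$ modulo $p^N$. Both valuations in~\eqref{const} are then $0$. We can also choose $k\in K$ with $\xi_k$ a unit multiple of $(1,\,p^{t+1}-l)^{\mathsf T}$ modulo $p^N$. The valuations are then $t+1$ and $t$. Thus $0\equiv1\pmod q$, a contradiction.
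\end{proof}

\section{The classification for Legendre polynomials}\label{sec:legendre}

When an odd prime divides the denominator of $r$, regularity fails for a different reason. Here we can compute enough valuations explicitly.

\begin{proposition}\label{denominator}
Let $p$ be odd and $\nu(r)=-e<0$. For $a\ge1$ put $L_a=a+e(p^a+1)$. If $n=p^a(p^L+1)/2$ with $L\ge1$ and $L\ne L_a$, then
\[
\nu(P_n(r))=-en+\min(L,L_a).
\]
\end{proposition}

\begin{proof}
By the Newton polygon, $1-2rt+t^2=(1-\lambda t)(1-t/\lambda)$ with $\lambda\in\Q_p$ and $\nu(\lambda)=-e$. Put $h_m=4^{-m}\binom{2m}m$ and $\theta=\lambda^{-2}$, so that $\nu(\theta)=2e$. The generating function gives
\begin{equation}\label{conv}
\lambda^{-n}P_n(r)=\sum_{k=0}^n h_k\,h_{n-k}\,\theta^k .
\end{equation}
By Legendre's formula, $\nu(h_m)$ is the number of $s\ge1$ such that the least non-negative residue of $m$ modulo $p^s$ exceeds $p^s/2$. We split the sum~\eqref{conv} at $k_0=(p^a+1)/2$.

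Let $0\le k<k_0$. For $a<s\le a+L$ the residue of $n-k$ modulo $p^s$ is $(p^s+p^a)/2-k$, which exceeds $p^s/2$. So $\nu(h_{n-k})\ge L$. For $k=0$ no other $s$ contributes, and $\nu(h_n)=L$. Hence the sum of the terms with $k<k_0$ has valuation exactly $L$.

We have $\nu(h_{k_0})=a$. Also $\nu(h_{n-k_0})=0$, because $n-k_0=(p^{a+L}-1)/2$. So the term with $k=k_0$ has valuation $a+2ek_0=L_a$. Now let $k=k_0+i$ with $i\ge1$. If $s\le a$ and $p^s>2i+1$, then the residue of $k$ modulo $p^s$ is $(p^s+1)/2+i$. At most $i$ values of $s\ge1$ satisfy $p^s\le2i+1$, so $\nu(h_k)\ge a-i$. The corresponding term has valuation at least $a-i+2e(k_0+i)>L_a$. Hence the sum of the terms with $k\ge k_0$ has valuation exactly $L_a$. Since $L\ne L_a$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\nu(r)>0$, then the valuations are finite and $p$-regular by~\eqref{aasv} and the closure properties listed in Section~\ref{sec:intro}.

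Let $p=2$. If $\nu(r)=0$, then $(r-1)/2\in\Z_2$, and the classical formula
\[
P_n(r)=\sum_{k=0}^n\binom{n+k}{2k}\binom{2k}k\Bigl(\frac{r-1}2\Bigr)^k
\]
shows that $P_n(r)\equiv1\pmod2$. If $\nu(r)<0$, we use the expansion in powers of $r$,
\[
P_n(r)=\binom{2n}n\Bigl(\frac r2\Bigr)^n\ \sum_{k=0}^{\lfloor n/2\rfloor}(-1)^k\binom n{2k}\,\frac{1\cdot3\cdots(2k-1)}{(2n-1)(2n-3)\cdots(2n-2k+1)}\;r^{-2k}.
\]
The sum is a $2$-adic unit. So $\nu(P_n(r))=\nu\bigl(\binom{2n}n\bigr)+n(\nu(r)-1)$, which is $2$-regular. This settles $p=2$. In all three cases $\nu_2(P_n(r))$ is finite, and therefore $P_n(r)\ne0$.

Let $p$ be odd and $\nu(r)=-e<0$. None of (i)--(iii) holds, as $P_1(r)=r$. It is enough to show that $s(n)=\nu(P_n(r))+en$ is not $p$-regular. Its $p$-kernel contains the sequences $m\mapsto s(p^am)$, $a\ge1$. Evaluating them at $m=(p^L+1)/2$ gives functions $s_a(L)$, and $s_a(L)=\min(L,L_a)$ for $L\ne L_a$ by Proposition~\ref{denominator}. Since $L_1\ge5$ and $L_{a+1}-L_a\ge7$, we have
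\[
s_a(L_i-1)-s_a(L_i-2)=\begin{cases}1,& i\le a,\\0,& i>a.\end{cases}
\]
So the functions $s_a$ are linearly independent, and $s$ is not $p$-regular.

Finally, let $p$ be odd and $\nu(r)=0$. Then $P_n(r)=T_n$ with $b=r$, $c=(r^2-1)/4$ and $d=1$. If (iii) holds, then all $T_n$ are units by~\eqref{lucas}. If (iii) fails, then $p$ divides some $T_n$. In this case $c$ is a unit, since otherwise $T_n\equiv b^n\pmod p$ for all $n$. Theorem~\ref{trinomial}(ii) with $\alpha=1$ and $\beta=0$ shows that $\nu(P_n(r))\bmod2$ is not $p$-automatic. Hence $\nu(P_n(r))$ is not $p$-regular.
\end{proof}

\section{Consequences and examples}\label{sec:examples}

\subsection{Regularity at all primes}

We prove the corollary stated in Section~\ref{sec:intro}. For $r=\pm1$ we have $P_n(r)=(\pm1)^n$. Let $r\ne0,\pm1$. If an odd prime divides the denominator of $r$, then regularity fails at this prime by Theorem~\ref{main}. Otherwise $r=a/2^k$ in lowest terms, and it is enough to find an odd prime which divides some $P_n(r)$ but not $a$.

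We have $P_2(r)=(3a^2-4^k)/2^{2k+1}$, so any odd prime factor of $3a^2-4^k$ will do. If $k=0$, this number is at least $11$ and is not divisible by $4$. If $k\ge2$, it is congruent to $3$ modulo $8$. If $k=1$ and $|a|\ge3$, it is odd and at least $23$. In each case it has an odd prime factor. For the remaining values $r=\pm\frac12$ we have $P_3(r)=\mp\frac7{16}$, and we take $p=7$. \qed

\subsection{Motzkin and Schr\"oder numbers}

For $b=c=1$ we have $d=-3$, and the $T_n$ are the central trinomial coefficients $1,1,3,7,19,51,\ldots$ By Theorem~\ref{trinomial}, for $p\ge5$ their valuations are $p$-regular only if they all vanish. The Motzkin numbers $m_n$ and the large Schr\"oder numbers $R_n$ are defined by
\[
2t^2\sum_{n\ge0}m_nt^n=1-t-\sqrt{1-2t-3t^2},\qquad 2t\sum_{n\ge0}R_nt^n=1-t-\sqrt{1-6t+t^2}.
\]

\begin{proposition}
Let $p\ge5$. If $p$ divides some central trinomial coefficient, then $(\nu_p(m_n))_{n\ge0}$ is not $p$-regular. If $p$ divides some central Delannoy number, then $(\nu_p(R_n))_{n\ge0}$ is not $p$-regular.
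\end{proposition}

\begin{proof}
Differentiating the two generating functions gives, for $n\ge1$,
\[
2(n+1)\,m_{n-1}=T_n+3T_{n-1},\qquad 2(n+1)\,R_n=3P_n(3)-P_{n-1}(3).
\]
If $\nu(m_n)$ or $\nu(R_n)$ were $p$-regular, then so would be the valuation of the corresponding right-hand side. This contradicts Theorem~\ref{trinomial}(ii), applied with $(b,c,d)=(1,1,-3)$ and $(3,2,1)$ respectively.
\end{proof}

The proposition applies to the Motzkin numbers at $p=7,17,19$ and to the Schr\"oder numbers at $p=7,11,13,17$, among other primes. We make no claim about these two sequences at primes which do not satisfy its hypothesis.

\end{document}
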